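\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\cl}{\operatorname{cup}}
\newcommand{\zcl}{\operatorname{zcl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title{On the mod $2$ cup-length of Grassmann manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the mod $2$ cup-length of the Grassmann manifolds $G_{n,k}$ and $\widetilde G_{n,k}$ of unoriented and oriented $k$-planes in $\mathbb R^n$ ($n\ge2k$) is $\frac n4(\log_2k-\log_2\log_2k)^2+O(n\log k)$, uniformly in $n$ and $k$. The same formula holds for the zero-divisor cup-length, and it gives the cup-length of every real flag manifold up to an absolute constant factor. We also find the exact height of the second Stiefel--Whitney class in $H^*(\widetilde G_{n,k};\mathbb Z_2)$ for $k\ge8$ and $n\ge67$.
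\end{abstract}

\maketitle

\section{Introduction and statement of main results}
\label{intro}

Write $G_{n,k}$ for the manifold of $k$-planes in $\mathbb R^n$, and $\widetilde G_{n,k}$ for its double cover, whose points are the oriented $k$-planes. Taking orthogonal complements, one may assume that $n\ge2k$. The Stiefel--Whitney classes of the canonical bundles over these manifolds are denoted by $w_c$ and $\widetilde w_c$. The \emph{cup-length} $\cl(X)$ of a connected space $X$ is the largest number of classes of positive degree in $H^*(X;\mathbb Z_2)$ whose product is nonzero. For $r\ge2$, the \emph{zero-divisor cup-length} $\zcl_r(X)$ is defined in the same way from the elements of the kernel of the multiplication $H^*(X;\mathbb Z_2)^{\otimes r}\to H^*(X;\mathbb Z_2)$. These numbers are the standard lower bounds for the Lusternik--Schnirelmann category and the (higher) topological complexity. Borel's presentation of $H^*(G_{n,k};\mathbb Z_2)$ \cite{Borel} does not readily tell which long products vanish, and the problem of finding $\cl(G_{n,k})$ goes back to Berstein \cite{Berstein} and Hiller \cite{Hiller}.

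Stong \cite{Stong} computed $\cl(G_{n,k})$ for $k\le4$. He also found, for every $k$, the \emph{height} of $w_1$, that is, the exponent of its last nonzero power. The height of $w_2$ is due to Dutta and Khare \cite{DK}. For $\widetilde G_{n,3}$, the work begun by Fukaya \cite{Fukaya} was completed by Colovi\'c and Prvulovi\'c \cite{CP}, who obtained the cup-length and the heights of $\widetilde w_2$ and $\widetilde w_3$. The manifolds $\widetilde G_{n,4}$ are the subject of the recent preprints \cite{JOPS,Subotic}. Zero-divisor cup-lengths for small $k$ are studied in \cite{JOPS,Radovanovic}, and cup-lengths of flag manifolds in \cite{KL}.

For arbitrary $k$ there are only estimates (see \cite{Hiller,Stong,Korbas,Rusin}). Among those known to us, the lower ones have order $n$ and the upper ones have order $kn$. The relations $w_c^{2^t}=0$, valid for $2^t\ge n$, bring the latter down to order $n\sqrt k$. So even the rate of growth of the cup-length has been unknown. Our main result determines it, with the leading constant and the second term.

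\begin{theorem}\label{mainthm}
Let $k\ge2$ and $n\ge2k$, and let $X$ be $G_{n,k}$ or $\widetilde G_{n,k}$. If $\ell$ is the integer with $\ell\,2^\ell\le k<(\ell+1)2^{\ell+1}$, then for all $r\ge2$
\[\frac n4\,\ell(\ell-9)\ \le\ \cl(X)\ \le\ \frac{\zcl_r(X)}{r-1}\ \le\ \frac n4(\ell+9)^2.\]
In particular, both $\cl(X)$ and $\zcl_r(X)/(r-1)$ are equal to
\[\frac n4\big(\log_2k-\log_2\log_2k\big)^2+O(n\log k),\]
where the implied constant is absolute.
\end{theorem}

The last assertion follows from the first, since $\ell=\log_2k-\log_2\log_2k+O(1)$. The theorem is asymptotically sharp as $k\to\infty$, however $n\ge2k$ varies. It does not give the exact cup-length for any particular $k\ge5$, and we have not optimized the constant $9$.

Let $F(k_1,\ldots,k_m)=O(n)/(O(k_1)\times\cdots\times O(k_m))$, where $n=k_1+\cdots+k_m$, be the real flag manifold.

\begin{corollary}\label{flags}
There are absolute constants $C_1,C_2>0$ such that, for all $m\ge2$ and $1\le k_1\le\cdots\le k_m$,
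\[C_1\,n\sum_{\nu=1}^{m-1}(2+\ln k_\nu)^2\le\cl\big(F(k_1,\ldots,k_m)\big)\le C_2\,n\sum_{\nu=1}^{m-1}(2+\ln k_\nu)^2.\]
\end{corollary}

The same tools give an exact result, an oriented counterpart of Stong's theorem on $w_1$.

\begin{theorem}\label{height}
Let $k\ge8$, $n\ge2k$ and $2^{t-1}+3\le n\le2^t+2$, where $t\ge7$. Then the height of $\widetilde w_2$ in $H^*(\widetilde G_{n,k};\mathbb Z_2)$ is $2^t-1$.
\end{theorem}

We share some tools with Jovanovi\'c and Prvulovi\'c \cite{JP}, who determined products in $H^*(\widetilde G_{n,3};\mathbb Z_2)$. They combine leading-monomial computations with restrictions to smaller Grassmannians, and they use the Gysin sequence of the double cover to control what survives. Their computations rest on a Gr\"obner basis for $k=3$. For general $k$ we use instead the leading monomial of a single minor of a Toeplitz matrix. Section \ref{prelim} sets up the tools. In Section \ref{upper} we replace the Stiefel--Whitney classes by generators of much smaller height, which gives the upper bound in Theorem \ref{mainthm}. In Section \ref{lower} we construct a nonzero product of nearly that length. Corollary \ref{flags} and Theorem \ref{height} are proved in Sections \ref{flagsec} and \ref{heightsec}.

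\section{Some preliminaries on symmetric polynomials and Grassmannians}
\label{prelim}

From now on, all cohomology groups and polynomials have coefficients in $\mathbb Z_2$. In this section we assume only that $1\le k<n$.

Identify $w_c$ with the elementary symmetric polynomial $e_c(x_1,\ldots,x_k)$, and let $\overline w_c$ be the complete symmetric polynomial of degree $c$. By \cite{Borel},
\[H^*(G_{n,k})\cong\mathbb Z_2[w_1,\ldots,w_k]/I_{n,k},\qquad I_{n,k}=(\overline w_{n-k+1},\ldots,\overline w_n),\]
and this algebra has dimension $\binom nk$. A symmetric polynomial and its cohomology class will be denoted by the same letter. We put $e_c^{(z)}=e_c(x_1^z,\ldots,x_k^z)$, so that $\big(e_c^{(z)}\big)^2=e_c^{(2z)}$.

For a set $S=\{s_1,\ldots,s_k\}$ of $k$ nonnegative integers, let $A_S=\det(x_\mu^{s_\nu})$. This is the sum of the $k!$ monomials whose set of exponents is $S$. Let $S_0=\{0,1,\ldots,k-1\}$. The Schur polynomials $A_S/A_{S_0}$ form an additive basis of the algebra of symmetric polynomials \cite[I.3]{Macdonald}. For a symmetric polynomial $f$, define coefficients $c_f(S,T)\in\mathbb Z_2$ by
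\[fA_S=\sum_Tc_f(S,T)A_T.\]
We say that a monomial $x_1^{\alpha_1}\cdots x_k^{\alpha_k}$ \emph{raises} $s_\nu$ by $\alpha_\nu$, and that it \emph{carries $S$ to $T$} if $\{s_1+\alpha_1,\ldots,s_k+\alpha_k\}=T$. The sum of the $k!$ permutations of a monomial with two equal exponents is zero. Symmetrizing $fx_1^{s_1}\cdots x_k^{s_k}$ therefore gives
\begin{equation}\label{count}
c_f(S,T)=\#\{\text{monomials of $f$ that carry $S$ to $T$}\}\bmod2.
\end{equation}

Let $\mathfrak a_n$ be the ideal $(x_1^n,\ldots,x_k^n)$ of $\mathbb Z_2[x_1,\ldots,x_k]$. The following criterion is a standard form of Schubert calculus (cf.\ \cite{Hiller,Stong}).

\begin{lemma}\label{criterion}
A symmetric polynomial $f$ vanishes in $H^*(G_{n,k})$ if and only if $fA_{S_0}\in\mathfrak a_n$. Equivalently, $f\ne0$ in $H^*(G_{n,k})$ if and only if $c_f(S_0,T)=1$ for some $T\subseteq[0,n)$.
\end{lemma}
\begin{proof}
The symmetric polynomials $f$ with $fA_{S_0}\in\mathfrak a_n$ form an ideal. Different $A_T$ have no monomial in common, so this ideal is spanned by the $A_T/A_{S_0}$ with $T\not\subseteq[0,n)$, and its codimension is $\binom nk$. It contains $I_{n,k}$, because $\overline w_cA_{S_0}=A_{\{0,\ldots,k-2,\,k-1+c\}}$. Hence it equals $I_{n,k}$.
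\end{proof}

Let $\Sigma S$ be the sum of the elements of $S$. Call $S$ \emph{$q$-closed} if $s\in S$ and $s\ge q$ imply $s-q\in S$. This is the abacus description of $q$-cores \cite[I.1]{Macdonald}.

\begin{lemma}\label{core}
Let $S$ be $q$-closed, let $f$ be a homogeneous symmetric polynomial of degree $\Sigma S-\Sigma S_0$, and let $g$ be a symmetric polynomial in $x_1^q,\ldots,x_k^q$. If $c_g(S,T)=1$, then $c_{fg}(S_0,T)=c_f(S_0,S)$.
\end{lemma}
\begin{proof}
We have $c_{fg}(S_0,T)=\sum_{S'}c_f(S_0,S')\,c_g(S',T)$. In a nonzero summand, $\Sigma S'=\Sigma S$. Moreover, by (\ref{count}), $S'$ has as many elements in each residue class modulo $q$ as $T$ has, and hence as many as $S$ has. Among the sets with these numbers of elements in the residue classes, the $q$-closed set $S$ is the only one with minimal sum. So $S'=S$.
\end{proof}

As in \cite{JP}, we use the embeddings $i:G_{n,k}\hookrightarrow G_{n+1,k}$ and $j:G_{n,k}\hookrightarrow G_{n+1,k+1}$, given by $W\mapsto W$ and $W\mapsto W\oplus\mathbb R$, and their oriented versions. All of them preserve the Stiefel--Whitney classes of the canonical bundles. We also use the Gysin sequence of the covering $p:\widetilde G_{n,k}\to G_{n,k}$:
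\[H^{d-1}(G_{n,k})\xrightarrow{w_1}H^d(G_{n,k})\xrightarrow{p^*}H^d(\widetilde G_{n,k})\longrightarrow H^d(G_{n,k})\xrightarrow{w_1}H^{d+1}(G_{n,k}).\]

\begin{lemma}\label{gysin}
{\rm(a)} Let $k'\le k$ and $n'-k'\le n-k$. A polynomial in the Stiefel--Whitney classes that is nonzero in $H^*(G_{n',k'})$ is nonzero in $H^*(G_{n,k})$. The same holds for the oriented Grassmannians.

{\rm(b)} The map $p^*$ is onto in degrees less than $n-k$.

{\rm(c)} If $n\le2^t$ and $w_1^{2^t-1}f\ne0$ in $H^*(G_{n,k})$, then $p^*f\ne0$.
\end{lemma}
\begin{proof}
For (a), restrict along a composite of the embeddings $i$ and $j$. For (b), note that $I_{n,k}$ is zero in degrees up to $n-k$, so multiplication by $w_1$ is injective on $H^d(G_{n,k})$ for $d<n-k$. For (c), we have $w_1^{2^t}=e_1^{(2^t)}\in\mathfrak a_n$, so $w_1^{2^t}=0$ by Lemma \ref{criterion}. If $p^*f=0$, then $f$ is a multiple of $w_1$, and so $w_1^{2^t-1}f=0$.
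\end{proof}

\section{The upper bound}
\label{upper}

Let $k\ge2$, $n\ge2k$ and $2^{t-1}<n\le2^t$. For a positive integer $m=2^ao$ with $o$ odd, put
\[\theta_m=e_{2^a}^{(o)}.\]
This is a symmetric polynomial of degree $m$, and $\theta_1=w_1$. Let $h_m\ge1$ be the least power of two with $oh_m\ge n$. The choice of the $\theta_m$ is suggested by the classical splitting of the ring of symmetric functions into Witt vector factors indexed by odd integers \cite{Husemoller}.

\begin{proposition}\label{generators}
The classes $\theta_1,\ldots,\theta_k$ generate the algebra $H^*(G_{n,k})$, and $\theta_m^{h_m}=0$ for all $m$.
\end{proposition}
\begin{proof}
Let $m=2^ao\le k$, and let $\zeta$ run over the $o$-th roots of unity in an algebraic closure of $\mathbb Z_2$. Since $\prod_\zeta(1+\zeta xy)=1+x^oy^o$, we have
\[\prod_\zeta\Big(\sum_{c=0}^kw_c\zeta^cy^c\Big)=\sum_{c=0}^ke_c^{(o)}y^{oc}.\]
Compare the coefficients of $y^m$. As $\sum_\zeta\zeta^m=o=1$, we find that $\theta_m+w_m$ is a polynomial in $w_1,\ldots,w_{m-1}$. The first claim follows by induction on $m$. The second follows from Lemma \ref{criterion}, since $\theta_m^{h_m}=e_{2^a}^{(oh_m)}\in\mathfrak a_n$.
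\end{proof}

\begin{lemma}\label{sum}
For every integer $\mu\ge1$ one has $\displaystyle\sum_{m<2^\mu}(h_m-1)\le\frac n4\,\mu(\mu+9)$.
\end{lemma}
\begin{proof}
The number $h_m$ depends only on the odd part of $m$. So the sum equals $\sigma_1+\cdots+\sigma_\mu$, where $\sigma_y$ is the sum of $h_o-1$ over all odd $o<2^y$. Now $h_o-1$ is the sum of the powers $2^b$ with $o2^b<n$, and therefore
\[\sigma_y=\sum_{b=0}^{t-1}2^b\cdot\#\{o\text{ odd}:\ o<2^y,\ o<n/2^b\}.\]
For $b<t-y$ we bound the cardinality by $2^{y-1}$, and these terms contribute at most $2^{t-1}$. For each of the at most $y$ other values of $b$ we bound it by $(n/2^b+1)/2$, and these terms contribute at most $yn/2+2^{t-1}$. Hence $\sigma_y\le n(y/2+2)$. Summing over $y$ proves the lemma.
\end{proof}

Let $X$ be as in Theorem \ref{mainthm}. For $y\in H^*(X)$ and $2\le\nu\le r$, let $z_\nu(y)\in H^*(X)^{\otimes r}$ be the sum of the copies of $y$ in the first and the $\nu$-th tensor factor. Suppose that $y_1,\ldots,y_L$ have positive degrees and that $Y=y_1\cdots y_L\ne0$. Then the product of all the $z_\nu(y_s)$ is nonzero, because its component of degree zero in the first factor is $1\otimes Y\otimes\cdots\otimes Y$. This gives the well-known inequality $\zcl_r(X)\ge(r-1)\cl(X)$.

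By Proposition \ref{generators} and Lemma \ref{gysin}(b), $H^*(X)$ is generated by the images of $\theta_1,\ldots,\theta_k$ together with some classes of degree at least $n-k$. The kernel of the multiplication $H^*(X)^{\otimes r}\to H^*(X)$ is generated, as an ideal, by the $z_\nu(y)$ with $y$ among these generators. So some product of $\zcl_r(X)$ such elements is nonzero. We count its factors, taking $\mu=\ell+2$.

Since $h_m$ is a power of two, $z_\nu(\theta_m)^{h_m}=0$. By Lemma \ref{sum}, at most $(r-1)\frac n4\mu(\mu+9)$ factors have the form $z_\nu(\theta_m)$ with $m<2^\mu$. Every other factor has degree at least $\min\{2^\mu,n-k\}$, and the whole product has degree at most $rk(n-k)$. So the number of the other factors is at most
\[r\max\{kn/2^\mu,\,k\}\le rn(\ell+1)/2\le(r-1)n(\ell+1).\]
Altogether,
\[\frac{\zcl_r(X)}{r-1}\le\frac n4\big((\ell+2)(\ell+11)+4(\ell+1)\big)\le\frac n4(\ell+9)^2.\]
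This proves the second and the third inequality of Theorem \ref{mainthm}.

\section{The lower bound}
\label{lower}

Until the end of Proposition \ref{product} we assume that $k$ is odd, $n\ge2k$ and $2^{t-1}<n\le2^t$. We also fix an integer $d\ge2$ and a power of two $Q$ such that
\begin{equation}\label{param}
Q\ge2d+4\qquad\text{and}\qquad2^dQ\le k.
\end{equation}
Put $\beta=t-d$ and $q=2^\beta$. Then $q\ge n/2^d>Q$, so $Q$ divides $q$. Also $q\le2^{t-2}<n/2$. The letters $b$ and $s$ will always range over the integers with
\[\beta\le b\le t-2,\qquad1\le s\le n/2^{b+1}.\]
Note that $b$ takes $d-1$ values, and that $s=1$ is allowed for each of them. Our aim is to show that $w_1^{q-1}g\ne0$ in $H^*(G_{n,k})$, where
\begin{equation}\label{g}
g=e_1^{(2^{t-1})}\prod_{b,s}\ \prod_{a=0}^{b-\beta}e_{2^a}^{((2s-1)2^b)}=w_1^{2^{t-1}}\prod_{b,s}\ \prod_{a=0}^{b-\beta}\theta_{2^a(2s-1)}^{2^b}.
\end{equation}
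To this end we construct a set $U\subseteq[0,k)$ and a map $\pi_0:U\to[k,n)$ that can be recovered from its image and the multiset of the differences $\pi_0(u)-u$.

Divide the residues modulo $Q$ into the pairs $\{0,1\},\{2,3\},\ldots$, and discard the pairs that contain the residue of $0$, $k-1$ or $k-2$. By (\ref{param}), at least $d-1$ pairs remain, so we can assign a different pair $P_b$ to each $b$. Call an integer $u\ge0$ \emph{$b$-admissible} if its residue modulo $Q$ lies in $P_b$ and the coefficients of $2^0$ and $2^b$ in its binary expansion are equal. Since $Q$ divides $2^b$, every block $[Qy,Qy+Q)$, $y=0,1,2,\ldots$, contains exactly one $b$-admissible integer. Moreover, for $b$-admissible $u$ and $u'$,
\begin{equation}\label{admissible}
u\equiv u'\pmod{2^b}\quad\Longrightarrow\quad u\equiv u'\pmod{2^{b+1}}.
\end{equation}

Let $L_b=2^{b+1}k/n$. From $2k\le n\le2^t$ and (\ref{param}) we get
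\[2^{b-\beta+1}Q\le L_b\le2^b.\]
Consider the set of integers $u$ such that
\begin{equation}\label{window}
(s-1)L_b<k-u\le sL_b.
\end{equation}
It lies in $[0,k)$ and contains $2^{b-\beta+1}Q$ consecutive integers, hence at least $2^{b-\beta+1}-1$ entire blocks. Choose in it a set $U_{b,s}$ of exactly $2^{b-\beta+1}-1$ integers that are $b$-admissible. The sets $U_{b,s}$ are pairwise disjoint, and they contain neither $0$ nor $k-1$. Put $U_b=\bigcup_sU_{b,s}$ and $U=\{0\}\cup\bigcup_bU_b$, and define
\[\pi_0(0)=2^{t-1},\qquad\pi_0(u)=u+(2s-1)2^b\quad\text{for }u\in U_{b,s}.\]
By a \emph{track} we mean the intersection of some $U_b$ with a residue class modulo $2^b$.

\begin{lemma}\label{pi0}
The map $\pi_0$ is injective, and it is strictly decreasing on every track. Its image $V$ lies in $[k,n)$ and does not contain $k+q-2$.
\end{lemma}
\begin{proof}
Let $u\in U_{b,s}$ and $u'\in U_{b,s'}$ lie in the same track, with $u<u'$. By (\ref{admissible}), $u'-u=2^{b+1}y$ for an integer $y\ge1$. By (\ref{window}),
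\[u'-u<(s-s'+1)L_b\le(s-s'+1)2^b,\]
so $s-s'\ge2y$. Thus $\pi_0(u)-\pi_0(u')=2^{b+1}(s-s'-y)>0$. The map $\pi_0$ preserves residues modulo $Q$, and on $U_b$ it preserves residues modulo $2^b$. So different tracks have disjoint images, none of which contains $\pi_0(0)$. Hence $\pi_0$ is injective.

Clearly $k\le2^{t-1}<n$. For $u\in U_{b,s}$, (\ref{window}) and $L_b\le2^b$ give
\[\pi_0(u)\ge k-s2^b+(2s-1)2^b\ge k\]
and
\[\pi_0(u)<k-(s-1)L_b+(2s-1)2^b\le k+s(2^{b+1}-L_b)=k+s2^{b+1}\Big(1-\frac kn\Big)\le n.\]
Finally, $k+q-2$ is odd, so it differs from $2^{t-1}$. Its residue modulo $Q$ is that of $k-2$, which lies in no $P_b$.
\end{proof}

\begin{lemma}\label{unique}
Let $\pi:U\to V$ be a bijection. If the differences $\pi(u)-u$ and the differences $\pi_0(u)-u$ ($u\in U$) form the same multiset, then $\pi=\pi_0$.
\end{lemma}
\begin{proof}
All the differences are multiples of $Q$. Hence $\pi(0)=2^{t-1}$, and $\pi(U_b)=\pi_0(U_b)$ for every $b$.

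Let $v$ denote the $2$-adic valuation. Take $u\in U_b$ and write $\pi(u)=\pi_0(u')$ with $u'\in U_b$. Then $\pi(u)-u$ is the sum of $u'-u$ and an odd multiple of $2^b$. If $u$ and $u'$ lie in different tracks, then $v(\pi(u)-u)<b$. If they lie in the same track, then $v(\pi(u)-u)=b$, by (\ref{admissible}). On the other hand, $v(\pi_0(u)-u)=b$, and the valuations of the differences have the same sum for $\pi$ and for $\pi_0$. So the first case never occurs, and $\pi(C)=\pi_0(C)$ for every track $C$.

The map $\pi_0$ is strictly decreasing on $C$. By the rearrangement inequality,
\[\sum_{u\in C}(\pi(u)-u)^2\le\sum_{u\in C}(\pi_0(u)-u)^2,\]
with equality only if $\pi=\pi_0$ on $C$. The squares of the differences also have the same sum for $\pi$ and for $\pi_0$, so equality holds for every track.
\end{proof}

This argument identifies a leading monomial. Take variables $y_z$, with $y_z=0$ unless $q$ divides $z$, and compare monomials first by the weights $v(z)$ and then by the weights $z^2$. The term given by $\pi_0$ is then the unique largest term of the Toeplitz minor $\det(y_{u'-u})_{u\in U,\,u'\in V}$. On a single track this is the familiar description of the initial terms of Hankel minors (see \cite{Conca}).

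\begin{proposition}\label{product}
We have $w_1^{q-1}g\ne0$ in $H^*(G_{n,k})$. Consequently, $H^*(G_{n,k})$ and $H^*(\widetilde G_{n,k})$ each contain a nonzero product of at least $\frac n4(d-1)(d-4)$ polynomials of positive degree in the Stiefel--Whitney classes.
\end{proposition}
\begin{proof}
Let $S=\{0,1,\ldots,k-2,\,k+q-2\}$. This set is $q$-closed and lies in $[0,n)$. We have $U\subseteq S$, and $V\cap S=\emptyset$ by Lemma \ref{pi0}. So $T=(S\setminus U)\cup V$ is a $k$-element subset of $[0,n)$.

We compute $c_g(S,T)$ from (\ref{count}) and the first expression in (\ref{g}). A term in the expansion of $g$ selects, for each factor $e_{c}^{(z)}$, a $c$-element subset of $S$, and raises its elements by $z$. The sizes of these subsets add up to $|U|$. If the term carries $S$ to $T$, then every element of $U$ is raised, because $U\cap T=\emptyset$. Therefore the subsets form a partition of $U$, and the term defines a bijection $\pi:U\to V$. This bijection has the difference $2^{t-1}$ once, and each difference $(2s-1)2^b$ exactly $1+2+\cdots+2^{b-\beta}=|U_{b,s}|$ times. By Lemma \ref{unique}, $\pi=\pi_0$.

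The terms that define $\pi_0$ correspond to the ways of splitting every $U_{b,s}$ into subsets of sizes $1,2,\ldots,2^{b-\beta}$. Their number is a product of multinomial coefficients, which are odd by Lucas' theorem. Hence $c_g(S,T)=1$.

The lexicographically leading monomial of $w_1^{q-1}A_{S_0}$ has the set of exponents $S$, so $c_{w_1^{q-1}}(S_0,S)=1$. Since $g$ is a polynomial in $x_1^q,\ldots,x_k^q$, Lemma \ref{core} gives $c_{w_1^{q-1}g}(S_0,T)=1$. By Lemma \ref{criterion}, $w_1^{q-1}g\ne0$ in $H^*(G_{n,k})$.

The factors of (\ref{g}) with $a=0$ and $s=1$ are the powers $w_1^{2^b}$. So $w_1^{q-1}g=w_1^{2^t-1}\eta$, where $\eta$ is a product of $L$ classes $\theta_m$ and
\[L=\sum_b2^b\Big((b-\beta+1)\Big\lfloor\frac n{2^{b+1}}\Big\rfloor-1\Big).\]
Thus $\eta\ne0$, and $p^*\eta\ne0$ by Lemma \ref{gysin}(c). Substituting $y=b-\beta+1$, we obtain
\[L\ge\sum_{y=1}^{d-1}\Big(\frac{yn}2-(y+1)2^{\beta+y-1}\Big)=\frac n4\,d(d-1)-(d-1)2^{t-1}\ge\frac n4(d-1)(d-4).\qedhere\]
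\end{proof}

Now let $n$, $k$, $\ell$ and $X$ be as in Theorem \ref{mainthm}. The first inequality of the theorem is trivial for $\ell\le9$, so let $\ell\ge10$. Take $d=\ell-2$, and let $Q$ be the power of two with $2\ell\le Q<4\ell$. Then $Q\ge2d+4$ and $2^dQ<\ell\,2^\ell\le k$, so (\ref{param}) holds both for $k$ and for $k-1$.

If $k$ is odd, we apply Proposition \ref{product} to $(n,k)$. If $k$ is even, we apply it to $(n-1,k-1)$ and use Lemma \ref{gysin}(a). In both cases
\[\cl(X)\ge\frac{n-1}4(\ell-3)(\ell-6)\ge\frac n4\,\ell(\ell-9),\]
where the last step holds because $18n\ge(\ell-3)(\ell-6)$. The proof of Theorem \ref{mainthm} is now finished.

\section{The case of flag manifolds}
\label{flagsec}

Put $\psi(x)=(2+\ln x)^2$. Restriction to $G_{n-k+1,1}=\mathbb RP^{n-k}$ shows that $\cl(G_{n,k})\ge n-k$. We use this bound for small $k$ and Theorem \ref{mainthm} otherwise, and recall that $\cl(G_{n,1})=n-1$. This gives absolute constants $C_1,C_2>0$ such that
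\begin{equation}\label{order}
2C_1n\psi(k)\le\cl(G_{n,k})\le C_2n\psi(k)\qquad\text{for all }k\ge1,\ n\ge2k.
\end{equation}

Let $F=F(k_1,\ldots,k_m)$ with $k_1\le\cdots\le k_m$, and put $n_\nu=k_\nu+\cdots+k_m$. Then $n\ge n_\nu\ge2k_\nu$ for $\nu<m$. We claim that
\begin{equation}\label{sandwich}
\sum_{\nu<m}\cl(G_{n_\nu,k_\nu})\le\cl(F)\le\sum_{\nu<m}\cl(G_{n,k_\nu}).
\end{equation}
The algebra $H^*(F)$ is generated by the Stiefel--Whitney classes of the first $m-1$ canonical bundles \cite{Borel}. So it is a quotient of $\bigotimes_{\nu<m}H^*(G_{n,k_\nu})$, which gives the second inequality.

The first inequality is the fibration argument of \cite{HK}. The Leray--Hirsch theorem applies to the bundle $F\to G_{n,k_1}$, whose fiber is $F(k_2,\ldots,k_m)$. Hence a nonzero class from the base, multiplied by a class that restricts nontrivially to the fiber, is nonzero. This gives $\cl(F)\ge\cl(G_{n,k_1})+\cl(F(k_2,\ldots,k_m))$, and we conclude by induction on $m$.

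Let $K=n-k_m$. The sequences $n_\nu$ and $\psi(k_\nu)/k_\nu$ are both nonincreasing, and
\[\sum_{\nu<m}k_\nu n_\nu\ge k_mK+K^2/2\ge Kn/2.\]
Chebyshev's sum inequality with the weights $k_\nu$ therefore gives
\[\sum_{\nu<m}n_\nu\psi(k_\nu)\ge\frac n2\sum_{\nu<m}\psi(k_\nu).\]
Together with (\ref{order}) and (\ref{sandwich}), this proves Corollary \ref{flags}.

\section{The height of $\widetilde w_2$}
\label{heightsec}

In view of Lemma \ref{gysin}(c), we study the powers of $\phi=w_1w_2$. If $N$ is a power of two, then every monomial of $\phi^N$ either raises three elements by $N$, or raises one element by $2N$ and another by $N$. All such monomials occur in $\phi^N$.

\begin{lemma}\label{five}
The class $\phi^{2^b-1}$ is nonzero in $H^*(G_{2^b-3,5})$ for $b\ge5$, and in $H^*(G_{2^b-5,5})$ for $b\ge6$.
\end{lemma}
\begin{proof}
Take $k=5$, so that $S_0=\{0,1,2,3,4\}$, and let
\[S_1=\{0,1,2,4,6\},\qquad S_2=\{0,1,2,6,10\},\qquad S_3=\{2,4,5,6,14\}.\]
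For $b\ge3$, obtain $S_{b+1}$ from $S_b$ by adding $2^b$ to its three smallest elements. Thus
\[S_4=\{6,10,12,13,14\},\quad S_5=\{13,14,22,26,28\},\quad S_6=\{26,28,45,46,54\}.\]
By induction, $\max S_b<2^b-5$ for $b\ge6$. Every $S_b$ is $2^b$-closed, and $\Sigma S_b-\Sigma S_0=3(2^b-1)$.

Exactly one monomial of $\phi^{2^b}$ carries $S_b$ to $S_{b+1}$. Indeed, for $b=0,1$ the largest element has to be raised by $2^{b+1}$, and then the second largest by $2^b$. For $b\ge2$, three different residue classes modulo $2^b$ each need one raise by $2^b$, and in each of them only one element can receive it.

Lemma \ref{core} and induction on $b$ now give $c_{\phi^{2^b-1}}(S_0,S_b)=1$ for all $b$. It remains to apply Lemma \ref{criterion}.
\end{proof}

The next lemma lifts a nonzero class from a smaller Grassmannian.

\begin{lemma}\label{lift}
Let $N$ be a power of two and $5\le k<N$. If $f\in\mathbb Z_2[w_1,w_2]$ is nonzero in $H^*(G_{N-3,k-3})$, then $\phi^Nf$ is nonzero in $H^*(G_{N+3,k})$.
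\end{lemma}
\begin{proof}
Only the elements $0,1,2$ of $S_0$ stay below $N+3$ when raised by $N$. So $\phi^NA_{S_0}\equiv A_S$ modulo $\mathfrak a_{N+3}$, where $S=\{3,\ldots,k-1,N,N+1,N+2\}$.

By Lemma \ref{criterion} in $k-3$ variables, there is a set $T'\subseteq[0,N-3)$ with $c_f(\{0,\ldots,k-4\},T')=1$. Let $T=(T'+3)\cup\{N,N+1,N+2\}$. A monomial that carries $S$ to $T$ cannot raise $N+2$, hence cannot raise $N+1$, and hence cannot raise $N$. So $c_f(S,T)$ counts the monomials of $f$ in the other $k-3$ variables that carry $\{3,\ldots,k-1\}$ to $T'+3$. Their number is odd by the choice of $T'$. Therefore $\phi^NfA_{S_0}\notin\mathfrak a_{N+3}$.
\end{proof}

Let $n$, $k$ and $t$ be as in Theorem \ref{height}. Put $N=2^{t-1}\ge64$ and $k'=\min\{k,N/2+1\}$. We first show that $\phi^{N-1}\ne0$ in $H^*(G_{N-3,k'-3})$. If $8\le k'\le10$, this follows from Lemma \ref{gysin}(a), since $\phi^{N-1}\ne0$ in $H^*(G_{N-5,5})$ by Lemma \ref{five}. If $k'\ge11$, we start from $\phi^{N/2-1}\ne0$ in $H^*(G_{N/2-3,5})$. Lemma \ref{lift} gives $\phi^{N-1}\ne0$ in $H^*(G_{N/2+3,8})$, and Lemma \ref{gysin}(a) applies again.

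Now Lemma \ref{lift} gives $(w_1w_2)^{2^t-1}\ne0$ in $H^*(G_{N+3,k'})$. By Lemma \ref{gysin}(c), $\widetilde w_2^{2^t-1}\ne0$ in $H^*(\widetilde G_{N+3,k'})$. We have $n-k\ge N+3-k'$: this is clear if $k'=k$, and otherwise $n-k\ge k\ge N/2+2$. So $\widetilde w_2^{2^t-1}\ne0$ in $H^*(\widetilde G_{n,k})$, by Lemma \ref{gysin}(a).

It remains to show that $\widetilde w_2^M=0$ for $M=2^t$. By Lemma \ref{gysin}(a), it is enough to do so for $n=M+2$. Modulo $\mathfrak a_{M+2}$ we have
\[w_2^MA_{S_0}\equiv A_{\{2,\ldots,k-1,M,M+1\}}\equiv w_1^MA_{\{0,2,\ldots,k-1,M+1\}}.\]
The last expression is $w_1^MfA_{S_0}$ for a Schur polynomial $f$. By Lemma \ref{criterion}, $w_2^M=w_1^Mf$ in $H^*(G_{M+2,k})$. Hence $\widetilde w_2^M=p^*(w_2^M)=0$, and Theorem \ref{height} follows.

\end{document}
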